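# A Rigorous Picture of the Partial Collapse of a Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda and Saito explained the Bosenova experiments by simulating a Gross-Pitaevskii equation with three-body loss. We prove bounds on the post-collapse dynamics of this equation that remain valid as the loss coefficient $K_3$ tends to zero. We ask three questions. (1) Where are atoms lost? In spherical symmetry, within a radius of order at most $K_3^{1/8}$. (2) How fast are they lost? After a self-similar approach to collapse, the fraction lost in a time $\tau$ is at most $CK_3^{1/2}(1+\tau/K_3)^{3/4}$. The exponent $3/4$ improves to $1/2$ in spherical symmetry. (3) Can the collapse be complete? Not for an axially symmetric condensate with Gaussian tails that starts at rest. A fraction independent of $K_3$ survives forever in free space, and to any time short of a quarter radial period in a trap.

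**Keywords:** Bose-Einstein condensation, weak collapse, three-body loss, unique continuation

## 1. Why the limit of weak loss?

A condensate whose interaction is made attractive implodes, loses atoms and leaves a remnant [1]. Ueda and Saito [2] reproduced these observations with the equation [3]

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+U\psi-G|\psi|^2\psi-\tfrac i2K|\psi|^4\psi ,\qquad
U=\tfrac{\omega^2}{2}(x_1^2+x_2^2+\lambda x_3^2).\tag{1}
$$

Here $G=4\pi N_0|a|/d_0$ is the strength of attraction and $K=K_3$, both in trap units. We take $G\ge1$, $0<K\le1$, $\lambda>0$, and $\omega=1$ (trap) or $\omega=0$ (free space). The surviving fraction $N(t)=\|\psi(t)\|^2$ obeys

$$
N(0)=1,\qquad \dot N=-K\int|\psi|^6 .\tag{2}
$$

Their simulations indicated that the loss occurs in a tiny drain, that it proceeds by intermittent implosions, and that the collapse is therefore partial.

By Zakharov's scaling argument [4], one implosion stops at the length

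$$\ell=\sqrt K/G,$$

lasts a time of order $\ell^2$, and removes a fraction of order $\sqrt K/G^2$. Later experiments [5] and simulations [6] found additional loss after the density peak, associated with a "hot spot" [7]. In a related model the number of implosions appears to diverge as the dissipation vanishes [8]. The smallness of one implosion thus does not show that anything survives.

The rigorous results known to us hold at fixed $K$. Antonelli and Sparber [9] proved that for $\psi_0\in\Sigma=\{f\in H^1:|\mathbf r|f\in L^2\}$, Eq. (1) has a unique global solution in $C([0,\infty);\Sigma)$. Long-time behavior for related equations is treated in Ref. [10]. These bounds degenerate as $K\to0$, a limit that has been studied by asymptotic and numerical methods [6,11].

In this paper we prove three theorems that are uniform in $K$. Throughout, $\psi_0\in\Sigma$, $\|\cdot\|$ is the spatial $L^2$ norm, and the constants $C,c$ never depend on $K$. Differential identities for rough solutions are justified by mollification.

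## 2. Dynamics outside the core

Away from a center or an axis of symmetry, Eq. (1) is effectively one- or two-dimensional. This reduction is familiar from blow-up on circles and spheres [12,13]. After the collapse, however, we do not know what the core emits. We therefore need a half-space estimate that uses no boundary condition.

Let $d=1$ with coordinate $x$, or $d=2$ with coordinates $(x,z)$. Put $p=2+4/d$, $D=-i\partial_x$, and

$$P=i\partial_s-\tfrac12D^2-h(s).$$

For $d=1$, $h=0$. For $d=2$, either $h=-\frac12\partial_z^2$, or $h=\frac12\cos^2t\,(-\partial_z^2+\lambda z^2)$ with $s=\tan t$ and $0\le t\le T<\pi/2$. Let $\|F\|_*$ be the norm in $L^{p'}_{s,x,z}+L^1_sL^2$. For a cutoff $\zeta(x)$, let $[u]_\zeta$ be the space-time $L^2$ norm of $\langle D\rangle^{1/2}(\zeta u)$. We use three standard facts.

* **Strichartz estimates** [14]. If $Pu=F$ on the whole space, the $L^p$ and $L^\infty_sL^2$ norms of $u$ are at most $C(\|u(0)\|+\|F\|_*)$. The constant is invariant under parabolic rescaling. For harmonic $h$ it depends on $T$ and $\lambda$. In that case Mehler's formula bounds the $L^{4/3}\to L^4$ norm of the propagator by $C|(t-t')\sin\sqrt\lambda(t-t')|^{-1/4}$, a weak-$L^2$ kernel.
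* **Local smoothing** [15]. Free solutions satisfy $[u]_\zeta\le C\|u(0)\|$ on unit time intervals.
* **The Christ–Kiselev lemma** [16]. Suppose free solutions are bounded in two space-time norms with time exponents $q$ and $\tilde q$, where $\tilde q'<q$. Then a source in the dual of the second norm produces a solution bounded in the first.

Suppose that $Pu=F$ on $J\times\{x>0\}$, with $|J|\le1$ and $\|u(s)\|_{L^2(x>0)}\le m$. We claim that for $\zeta\in C_c^\infty(0,\infty)$,

$$
\|u\|_{L^p(J\times\{x>1\})}+[u]_\zeta\le C(m+\|F\|_*).\tag{3}
$$

Subtracting the whole-space solution with source $F1_{x>0}$, we may assume $F=0$. We use a positive commutator, as in Ref. [17]. Let $\chi$ be a smooth increasing step supported in $x>0$, with $\chi\chi'>0$ on the support of $\zeta$, and put $\mathcal A=\chi D\langle D\rangle^{-1}\chi$. Then

$$\tfrac{d}{ds}\langle u,\mathcal Au\rangle=\langle u,\tfrac i2[D^2,\mathcal A]u\rangle ,$$

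and the commutator has principal symbol $2\chi\chi'k^2/\langle k\rangle$. The sharp Gårding inequality gives $[u]_\zeta\le Cm$. Next take a step $\chi$ that rises from 0 to 1 inside $(0,1)$. The source in $P(\chi u)=\chi'\partial_xu+\frac12\chi''u$ is now bounded by $Cm$ in the dual smoothing norm. This gives the $L^p$ bound and proves (3).

**Lemma.** *There is $\delta>0$ with the following property. Let $u\in L^p(I\times\{x>0\})$ satisfy $\|u(s)\|_{L^2(x>0)}\le m$ and*

$$
|Pu|\le\big[\delta(|u|/m)^{p-2}+W_1+\sigma^{-2}\big]|u|+F_0 ,
$$

*where $\|W_1\|_{L^{p/(p-2)}}\le\delta$ and $\|F_0(s)\|\le m\sigma^{-2}$. Then*

$$
\|u\|^p_{L^p(I\times\{x>\sigma\})}\le Cm^p(1+|I|/\sigma^2).\tag{4}
$$

*If $\sigma=1$ and $\zeta\in C_c^\infty(1,\infty)$, then also $[u]_\zeta^2\le Cm^2(1+|I|)$.*

**Proof.** By subdividing $I$ we may assume $|I|\le\sigma^2$. Let $\Gamma(s_1)$ be the supremum of $m^{-1}\|u\|_{L^p(J\times\{x>\xi\})}$ over $0<\xi\le\sigma$ and intervals $J\subset I\cap(-\infty,s_1]$ with $|J|\le\xi^2$.

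Cut $J$ into four equal parts. On each part, apply (3), rescaled by $\xi/2$, in the half-space $x>\xi/2$. The $L^p$ norm of $u$ there is at most $m\Gamma$, so Hölder's inequality gives

$$\Gamma\le C(1+\delta\Gamma+\delta\Gamma^{p-1}).$$

Since $u\in L^p$, the function $\Gamma$ is continuous and starts from zero. Hence $\Gamma\le2C$ if $\delta$ is small, which proves (4). The last assertion follows by applying (3) on $x>1$. ∎

*The atom number alone controls the region outside the core, however large the energy of the burst becomes.*

## 3. How small is the drain?

We first remove the trap by the scaling transformation [18]. Let $\omega_j$ be the trap frequencies and $b_j=\cos\omega_j(t-t_0)$. For $0\le t-t_0\le t_*=\min(1,\lambda^{-1/2})$, write

$$
\psi=(b_1b_2b_3)^{-1/2}e^{i\sum_j\dot b_jx_j^2/2b_j}\,\tilde\psi(x_1/b_1,x_2/b_2,x_3/b_3,t).\tag{5}
$$

This preserves the norm. The function $\tilde\psi$ solves Eq. (1) with $U=0$, except that the coefficients of the remaining terms acquire time-dependent factors between 1 and an absolute constant. In free space $\tilde\psi=\psi$ and we set $t_*=\infty$.

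Spherical symmetry will mean that both $U$ and $\psi_0$ are radial. In that case we use the time $s=\int dt/b_1^2$, in which the kinetic term is again $-\frac12\nabla^2$.

**Theorem 1.** *In spherical symmetry, for every $t_0\ge0$ and $0<\rho\le1$,*

$$
K\int_{t_0}^{t_0+1}\!\!\int_{|\mathbf r|>\rho}|\psi|^6\le CKG^2\rho^{-8},\tag{6}
$$

*where $C$ is an absolute constant.*

**Proof.** By (2) the left side is at most 1, so we may assume $K\le c\rho^4$ with $c$ small. On $r>\rho/2$, the function $w=\sqrt{4\pi}\,r\tilde\psi$ satisfies

$$
|Pw|\le C\big(G\rho^{-2}|w|^2+K\rho^{-4}|w|^4\big)|w|\le\big(\delta|w|^4+C'G^2\rho^{-4}\big)|w| .
$$

The Lemma, with $d=1$, $m=1$ and $\sigma=c\rho^2/G$, gives $\iint_{r>\rho}|w|^6\le CG^2\rho^{-4}$. Finally, $|\tilde\psi|^6d^3r=(4\pi)^{-2}|w|^6r^{-4}dr$. ∎

The proof also continues every radial solution past its collapse. Away from the origin, it bounds $\psi$ locally in $L^6_{t,\mathbf r}\cap L^2_tH^{1/2}$, and hence $\partial_t\psi$ locally in $L_t^{6/5}H^{-2}$. By the Aubin–Lions lemma, a subsequence with $K\to0$ converges there in $L^3_{\rm loc}$. It also converges weakly in $L^2$ at each time. The loss term tends to zero, because its $L^{6/5}$ norm is at most $K^{1/6}$. The limit therefore solves the lossless equation on $\mathbb R^3\setminus\{0\}$ for all $t>0$.

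*For any radial initial state and any number of implosions, the drain shrinks to a single point as $K\to0$.*

## 4. Intermittent implosions and gradual decay

A weak collapse leaves a cusp $|\psi|\sim1/(\sqrt G\,r)$ [4], whose momentum distribution falls as $k^{-4}$. We show that this information at one instant controls the subsequent loss. Assume that for some $A\ge1$,

$$
G\int_{|\mathbf k|>q}|\hat\psi(\mathbf k,t_0)|^2d^3k\le A/q\qquad\text{for all }q>0.\tag{7}
$$

**Theorem 2.** *Under (7), for $0\le\tau\le t_*$,*

$$
N(t_0)-N(t_0+\tau)\le CA^2\,\frac{\sqrt K}{G^2}\Big(1+\frac{\tau}{\ell^2}\Big)^{\alpha},\tag{8}
$$

*where $C$ is absolute. Here $\alpha=3/4$ with no symmetry assumed, and $\alpha=1/2$ in spherical symmetry. The same bound holds for $\|\tilde\psi(t_0+\tau)-\psi(t_0)\|^2$.*

The last assertion limits the atoms transferred to the burst as well as those lost. The proof splits the state into a smooth part and a remainder, as Calderón did for the Navier–Stokes equations [19].

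**Proof.** Put $\rho=C_1A\ell(1+\tau/\ell^2)^\alpha$ with $C_1$ large. We rename $\sqrt G\rho\,\tilde\psi(\rho\mathbf r,t_0+\rho^2t)$ as $\psi$. This replaces $G$ by 1 and $K$ by $\bar\ell^2$, where $\bar\ell=\ell/\rho$. It leaves $A$ unchanged and multiplies atom numbers by $G/\rho$. The new duration is $\bar\tau=\tau/\rho^2$. With $\varepsilon=1/(C_1A)$ we have

$$
\bar\ell\le\varepsilon,\qquad\bar\tau\le\varepsilon^2,\qquad\text{and}\quad\bar\tau^{3/4}\bar\ell^{-1/2}\le\varepsilon\ \text{ if }\alpha=3/4.\tag{9}
$$

Let $f$ be the part of $\psi(0)$ with $|\mathbf k|\le1$. Condition (7) gives $\|\psi(0)-f\|^2\le A$ and $\|\nabla f\|^2\le2A$. Hence $\|\nabla^2f\|$, $\|f\|_6$ and $\|f\|_\infty$ are $O(\sqrt A)$. Let $\phi$ be $f$ times a smooth radial step that rises from 0 to 1 in $2<r<3$. Then

$$
\|\psi(0)-\phi\|,\ \|\nabla^2\phi\|,\ \|\phi\|_6,\ \|\phi\|_\infty\le\mu:=C\sqrt A,\qquad\mu\ge1 .
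$$

Put $v=\psi-\phi$. Let $\Delta(t)$ be the number lost since time 0, and let $Y=\|v\|^2+\Delta$. Since $\|\psi\|^2+\Delta$ is constant, $\dot Y=-2\,\mathrm{Re}\langle\phi,\partial_t\psi\rangle$. The diagonal parts of the kinetic and cubic terms drop out, leaving

$$
\dot Y\le C\|\nabla^2\phi\|\,\|v\|+C\int|\phi||\psi|^2|v|+C\bar\ell^2\int|\phi||\psi|^5 .
$$

Consider an initial interval on which $Y\le4\mu^2$.

* The first term contributes at most $C\bar\tau\mu^2$.
* In the second term, the region $|\psi|\le2|\phi|$ contributes at most $C\bar\tau\mu^4$. Elsewhere $|v|$ and $|\psi|$ are comparable, and Hölder's inequality gives $C\mu(\bar\tau\mu^2)^{3/4}Q^{1/4}$, where $Q=\iint_{r>2}\min(|\psi|,|v|)^6$.
* The third term contributes at most $C(\bar\ell^2\bar\tau\mu^6)^{1/6}\Delta^{5/6}$.

Therefore

$$
Y\le\mu^2\Big[1+C\bar\tau\mu^2+C(\bar\ell^2\bar\tau\mu^4)^{1/6}+C\mu^{1/2}\bar\tau^{3/4}Q^{1/4}\Big].\tag{10}
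$$

Without symmetry, (2) gives $Q\le C\mu^2/\bar\ell^2$. The last term in the bracket is then at most $C\mu\bar\tau^{3/4}\bar\ell^{-1/2}\le C\mu\varepsilon$.

In spherical symmetry, $w=\sqrt{4\pi}\,rv$ satisfies on $r>1$

$$
|Pw|\le C|w|^3+C\bar\ell^2|w|^5+F_0,\qquad\|F_0\|\le C(\mu+\mu^3+\bar\ell^2\mu^5)\le C\mu^3 .
$$

By (9), $\bar\ell^2\mu^4$ and $\bar\tau\mu^4$ are small. The Lemma thus applies with $m=2\mu$ and $\sigma^{-2}=C\mu^4$, and gives $Q\le C\mu^6$. The last term in the bracket is then at most $C\mu^2\varepsilon^{3/2}$.

In both cases the bracket in (10) is below 2 for large $C_1$. By continuity, $Y\le2\mu^2$ up to time $\bar\tau$. Returning to the original units proves (8). The last assertion follows from $\|\psi(\bar\tau)-\psi(0)\|\le\|v(\bar\tau)\|+\|v(0)\|\le3\mu$. ∎

Condition (7) holds, uniformly in $K$, whenever the collapse is approached at the self-similar rate. This is the rate found in simulations [6,20].

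**Corollary.** *Suppose that $t_0\le t_c-\ell^2$ and*

$$
\|\nabla\psi(t)\|^2\le B(t_c-t)^{-1/2}\qquad(0\le t\le t_0).\tag{11}
$$

*Then for all $\tau\ge0$,*

$$
1-N(t_0+\tau)\le C\sqrt K\,(1+\tau/K)^\alpha ,\tag{12}
$$

*where $C$ depends only on $B$, $G$, $t_c$, $\lambda$ and $\|\mathbf r\psi_0\|$.*

**Proof.** By Sobolev's inequality, the loss before $t_0$ is at most $CK\int_0^{t_0}(t_c-t)^{-3/2}dt\le C\sqrt K$. The bound (12) is trivial for $\tau>t_*$, so it remains to verify (7).

If $q^{-2}\le t_c-t_0$, then (7) follows from (11) at time $t_0$. If $q^{-2}\ge t_c$, it follows from $N\le1$. Otherwise put $t_1=t_c-q^{-2}$, and let $\psi_{\rm lin}$ solve (1) with $G=K=0$ and $\psi_{\rm lin}(t_1)=\psi(t_1)$.

We have $\|\mathbf r\psi(t_1)\|\le\|\mathbf r\psi_0\|+\int_0^{t_1}\|\nabla\psi\|\le C$. Conservation of the linear energy then gives $\|\nabla\psi_{\rm lin}\|^2\le Cq$. Moreover,

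$$
\tfrac{d}{dt}\|\psi-\psi_{\rm lin}\|^2\le2G\|\psi\|_6^3\|\psi-\psi_{\rm lin}\|+K\|\psi_{\rm lin}\|_6^6 .
$$

By (11), $\int_{t_1}^{t_0}\|\psi\|_6^3\,dt\le Cq^{-1/2}$. Hence $\|\psi-\psi_{\rm lin}\|^2\le C/q+CKq$ at time $t_0$. This is at most $C/q$, because $q\le1/\ell$. Together with the bound on $\nabla\psi_{\rm lin}$, this proves (7). ∎

Taking $t_0=t_c-\ell^2$ gives Zakharov's $\sqrt K$ law as an upper bound for any window of a fixed number of implosion times. The window may include the hot-spot stage.

The hypothesis can also be placed on the lossless solution alone. Suppose that it is radial and obeys (11) up to its blow-up time $t_c$. For each $t_0<t_c$, standard Strichartz perturbation theory shows that the damped solutions converge to it in $\Sigma$ on $[0,t_0]$. Letting $K\to0$ and then $t_0\to t_c$ in (12), we obtain

$$
\limsup_{K\to0}\,[1-N(t_c+\tau)]\le C\sqrt\tau .\tag{13}
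$$

Theorem 2 also forces intermittency. The loss rate during an implosion is of order $K^{-1/2}$ [6]. By (8), the times in $[t_0,t_0+\tau]$ at which $|\dot N|\ge\nu K^{-1/2}$ have total length at most $CA^2\nu^{-1}\ell^2(1+\tau/\ell^2)^\alpha$. Since $\alpha<1$, this is a vanishing fraction of $\tau$ when $\tau\gg\ell^2$.

*After a weak collapse, the drain cannot stay open at full strength. In spherical symmetry, nearly all the atoms survive for a time that is independent of $K$.*

## 5. Can the collapse be complete?

We now drop all assumptions on how the collapse proceeds. Let $r=(x_1^2+x_2^2)^{1/2}$ be the distance from the axis. Suppose that $\psi_0$ is real and axially symmetric, and that for some $\gamma\ge1$,

$$
\gamma^{-1}e^{-\gamma R^2}\le\|\psi_0\|_{L^2(r>R)}\le\gamma e^{-R^2/\gamma}\qquad(R\ge1).\tag{14}
$$

The ideal-gas ground state of a cigar-shaped, isotropic or pancake-shaped trap is an example.

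**Theorem 3.** *Let $T<\pi/2$ in the trap, or let $T$ be arbitrary in free space. Then for all $G\ge1$ and $0<K\le1$,*

$$
N(T)\ge\exp(-CG^{14}).\tag{15}
$$

*The constant depends only on $\psi_0$ in free space, and also on $\lambda$ and $T$ in the trap. The same bound holds for the squared norm of every weak limit of $\psi(T)$ as $K\to0$.*

The last assertion shows that the survivors are not merely burst atoms whose momenta diverge as $K\to0$. The time window contains the collapse when $G$ is large, since the virial identity forces lossless blow-up within a time $O(G^{-1/2})$. For the JILA trap [1], a quarter radial period is about 14 ms.

The idea is that half of a real wave function moves outward. We show that nothing emitted by the core can cancel this half in the tail. We adapt the exponential weights and momentum projections that Kenig, Ponce and Vega [21] and Ionescu and Kenig [22] used for unique continuation. The test function in Step 5 is in the spirit of Ref. [23].

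### Step 1: The size of the loss term

We track the constants in the modified energy of Ref. [9]. With $n=|\psi|^2$, put

$$
\mathcal E=\int\Big(\tfrac12|\nabla\psi|^2+Un-\tfrac G2n^2+\tfrac K6n^3\Big)\ge-\frac{3G^2}{8K}.
$$

With $\mathbf j=\mathrm{Im}\,\bar\psi\nabla\psi$, Eq. (1) gives

$$
\dot{\mathcal E}=K\int\Big(n\nabla n\cdot\mathbf j-\tfrac12n^2|\nabla\psi|^2-\tfrac12n|\nabla n|^2-Un^3+Gn^4-\tfrac K2n^5\Big).
$$

The first three terms have a nonpositive sum, because $|\mathbf j|\le\sqrt n|\nabla\psi|$. Also $2GKn^4\le\frac12K^2n^5+2G^2n^3$. Hence $\dot{\mathcal E}\le\int(2G^2n^3-GKn^4)$. Integrating and using (2), we obtain

$$
K^2\int_0^\infty\!\!\int|\psi|^8\le K\mathcal E(0)/G+3G\le CG.\tag{16}
$$

### Step 2: Reduction to a half-plane

Take an integer $R\in[R_0G,2R_0G]$. The constant $R_0$ will be chosen large at the end, and no other constant depends on it. Put $ds=dt/b^2$, and define $u(x,z,s)$ by

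$$
\sqrt{2\pi r}\,\psi=
\begin{cases}
b^{-1/2}e^{i\dot br^2/2b}\,u(r/b,x_3,s),&b=\cos t\quad\text{(trap)},\\
b^{-1}e^{i\dot b(r^2+x_3^2)/2b}\,u(r/b,x_3/b,s),&b=1+\kappa t\quad\text{(free space)}.
\end{cases}
$$

Here $\kappa=c/R$, with $c$ fixed in Step 3. In both cases $t=T$ corresponds to some $s=S\le CR$, and $\|u(S)\|^2=N(T)$. The equation becomes

$$
Pu=\Big(W-\frac1{8x^2}\Big)u,\qquad|W|\le\frac{G|u|^2}{x}+W_1,\qquad W_1=\tfrac12b^2K|\psi|^4 .\tag{17}
$$

Changing variables in (16) gives $\|W_1\|^2_{L^2(x>X)}\le CG/X$. Here and below, norms of $W$ and $W_1$, and all $L^4$ norms, are taken in space-time.

Let $M(X)=\sup_s\|u(s)\|_{L^2(x>X)}\le1$. For large $R_0$, the Lemma applies on each half-plane $x>X\ge R/4$, with $d=2$, $m=M(X)$ and any $\sigma\le X$. For a fixed $\zeta\in C_c^\infty(1,\infty)$ it gives

$$
\|u\|^4_{L^4(x>X+\sigma)}\le C(1+R/\sigma^2)M(X)^4,\qquad[u]^2_{\zeta(\cdot-X)}\le CR\,M(X)^2.\tag{18}
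$$

The choice $\sigma=X$ also controls the cubic part of $W$, so that

$$
\|W\|^2_{L^2(x>X)}\le CG/X\qquad(X\ge R).\tag{19}
$$

### Step 3: Half of the tail moves outward

Put $X_0=R^{13}$. Let $\chi_0$ be a cutoff equal to 1 on $[R+3,2X_0+2]$ and supported in $(R+2,2X_0+3)$. Define

$$v_0=e^{\beta x}\chi_0u(0),\qquad Z(\beta)=\ln\|v_0\|^2 .$$

If $\bar x$ is the mean of $x$ in the distribution $|v_0|^2$, then $Z'=2\bar x$ and $Z''=4\,\mathrm{Var}\,x$.

By (14), $|Z|\le CR^2$ for $0\le\beta\le24\gamma R$. Convexity then gives $0\le Z'\le CR$ for $\beta\le16\gamma R$. We can therefore fix $\beta\in[8\gamma R,16\gamma R]$ with $\mathrm{Var}\,x\le C$ and $\bar x\le CR$. For this $\beta$, (14) also gives

$$
\|v_0\|\ge\tfrac1{2\gamma}e^{2\beta R-4\gamma R^2}\ge\tfrac1{2\gamma}e^{3\beta R/2}.\tag{20}
$$

Let $\Pi_\pm$ project onto $\pm D>0$. In the trap $v_0$ is real, so $\|\Pi_+v_0\|=\|v_0\|/\sqrt2$.

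In free space, $v_0$ is a real function times $e^{-i\kappa(x^2+z^2)/2}$. The factor depending on $z$ commutes with $\Pi_+$. By Chebyshev's inequality, replacing $x^2$ by $\bar x^2$ in the phase changes $v_0$ by at most $\|v_0\|/5$, provided that $c=\kappa R$ is small in terms of $\gamma$. In both cases,

$$
\|\Pi_+v_0\|\ge\tfrac12\|v_0\|.\tag{21}
$$

We now assume that

$$
\|u(S)\|\le e^{-3\beta X_0}\tag{22}
$$

and derive a contradiction. This will prove (15), because $\beta X_0\le CG^{14}$ once $R_0$ is fixed.

### Step 4: The far region is empty at all intermediate times

Put $L=R^7$ and $k_0=R^{-3}$, and let $X\ge X_0$. Let $\Phi$ be a fixed smooth step that rises from 0 to 1 on $[1/2,1]$, and let $\chi$ rise from 0 to 1 inside $(X+2,X+3)$. Define

$$\varphi=4\beta L\,\Phi\big((x-X)/L\big),\qquad v=e^\varphi\chi u,\qquad Y=\sup_s\|v(s)\| .$$

With $\mathcal B=\frac12(\varphi'D+D\varphi')$, Eq. (17) becomes

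$$
\partial_sv=-i\Big(\tfrac12D^2+h-\tfrac12\varphi'^2+W-\frac1{8x^2}\Big)v+\mathcal Bv-ie^{\varphi}[P,\chi]u .\tag{23}
$$

Let $\theta=\theta_1(D/k_0)$, where $\theta_1$ decreases smoothly from 1 to 0 on $[-1,1]$. We apply the sharp Gårding inequality in the variable $k_0x$. Its constant is uniform because $Lk_0\ge1$, and it gives

$$
\theta\mathcal B+\mathcal B\theta\le C\beta k_0,\qquad(1-\theta)\mathcal B+\mathcal B(1-\theta)\ge-C\beta k_0 .
$$

The convolution kernel of $\theta$ gives $\|[\theta,\varphi'^2]\|\le C\beta^2/(Lk_0)$. These errors, and the term $1/8x^2$, are all $O(R^{-2})$.

Integrate $\frac d{ds}\langle v,\theta v\rangle$ forward from 0, integrate $\frac d{ds}\langle v,(1-\theta)v\rangle$ backward from $S$, and add. Since $\theta$ is bounded on $L^4$ uniformly in $k_0$, we obtain

$$
Y^2\le\|v(0)\|^2+\|v(S)\|^2+\frac CRY^2+C\|W\|_{L^2(x>X)}\|v\|_{L^4}^2+CR\,M(X)\big(M(X)+Y\big).\tag{24}
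$$

The last term comes from $[P,\chi]u$, which is supported where $\varphi=0$. To bound it we used the second estimate in (18). We also used that $\theta$ is a fixed pseudolocal multiplier plus a bounded one supported in $|D|\le1$.

To estimate $\|v\|_{L^4}$, cut $[X+L/2,X+L]$ into $O(\beta L)$ strips of width $1/\beta$. On each strip, and on $x>X+L$, the weight $\varphi$ varies by $O(1)$. Apply (18) with $\sigma=1/\beta$, and note that $M(x)\le e^{-\varphi(x)}Y$ for $x\ge X+3$. Each piece then contributes at most $CR\beta^2Y^4$ to $\|v\|_{L^4}^4$. Adding the region $x<X+L/2$ gives

$$\|v\|^4_{L^4}\le CR^{11}Y^4+CR\,M(X)^4 .$$

By (19), $\|W\|_{L^2(x>X)}\le CR^{-6}$. For large $R_0$ we can therefore absorb the terms containing $Y$ in (24), which leaves

$$Y\le C\big(\|v(0)\|+\|v(S)\|+R\,M(X)\big).$$

By (14) and (22), both $\|v(0)\|$ and $\|v(S)\|$ are at most $e^{4\beta L-3\beta X_0}$. Since $M(X+L)\le e^{-4\beta L}Y$, we find

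$$M(X+L)\le e^{-3\beta L}M(X)+Ce^{-3\beta X_0}.$$

Iterating this $X_0/L$ times gives

$$
M(2X_0)\le Ce^{-3\beta X_0}.\tag{25}
$$

### Step 5: The outgoing half cannot be cancelled

Now let $v=e^{\beta x}\chi_0u$. It satisfies (23) with $\varphi=\beta x$ and $\chi=\chi_0$. Put $V=(W-1/8x^2)1_{x>R}$. We solve the adjoint problem on the whole plane:

$$
\partial_sf=-i\big(\tfrac12D^2+h-\tfrac12\beta^2+\bar V\big)f-\beta Df,\qquad
\Pi_+f(0)=\frac{\Pi_+v_0}{\|\Pi_+v_0\|},\quad\Pi_-f(S)=0 .
$$

The component $\Pi_+f$ is propagated forward in time and $\Pi_-f$ backward. For $V=0$, each propagator is the free unitary one times a phase and $e^{-\beta|D||s-s'|}$. The last factor is convolution with a probability density, so it preserves the dispersive bound. The projections $\Pi_\pm$ are bounded on $L^4$ and $L^{4/3}$. The usual $TT^*$ proof therefore gives Strichartz estimates uniformly in $\beta$.

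By (19), multiplication by $\bar V$ maps $L^4\cap L_s^\infty L^2$ into the source space with norm at most $C(G/R)^{1/2}+CS/R^2\le CR_0^{-1/2}$. A Neumann series thus produces $f$ with

$$
\|f\|_{L^4\cap L^\infty_sL^2}\le C,\qquad\|\Pi_-f(0)\|\le CR_0^{-1/2}.
$$

Integrating the identities

$$\tfrac d{ds}\|\Pi_\pm f\|^2=\mp2\beta\||D|^{1/2}\Pi_\pm f\|^2+2\,\mathrm{Im}\langle\Pi_\pm f,\bar Vf\rangle$$

shows that $\int_0^S\|\langle D\rangle^{1/2}f\|^2ds\le CR$.

The equations for $f$ and $v$ give

$$
\langle f(0),v_0\rangle=\langle f(S),v(S)\rangle+i\int_0^S\langle f,e^{\beta x}[P,\chi_0]u\rangle\,ds .
$$

By (21), the left side has modulus at least $\|v_0\|/4$ for large $R_0$. The first term on the right is bounded by $C$, because of (22). The integral is supported at the two edges of $\chi_0$. By (18) and (25), it is at most

$$
CR^2\big[e^{\beta(R+4)}M(R)+e^{\beta(2X_0+4)}M(2X_0)\big]\le CR^2e^{\beta(R+4)} .
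$$

Hence $\|v_0\|\le CR^2e^{\beta(R+4)}$. For large $R_0$ this contradicts (20), and (15) is proved.

### Step 6: The limit $K\to0$

Let $\chi$ be a step supported in $x>R/3$ and equal to 1 for $x>R/2$. By (18), $\chi u$ solves a whole-plane equation whose sources are bounded in the Strichartz and dual smoothing norms, uniformly in $K$.

Free solutions gain half a derivative locally in both variables, and so by interpolation they lie in $L^4_sH^{1/4}_{\rm loc}$. By the Christ–Kiselev lemma, $\chi u$ is bounded in this space too. As in Sec. 3, a subsequence converges on $x>R/2$, strongly in $L^3_{\rm loc}$ and weakly at each time. The limit lies in $L^4$ and satisfies (17) with $W_1=0$. Estimates (18) and (19) and Steps 3–5 apply to it without change. ∎

*The collapse of an axially symmetric condensate that starts at rest is partial, however weak the loss and however many implosions occur.*

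## 6. Summary and Remarks

The answers to our three questions are as follows.

* In spherical symmetry, the loss rate outside a radius $\rho$, averaged over unit time, is at most $CKG^2\rho^{-8}$. Every radial solution continues past its collapse as a lossless solution away from the origin.
* A $k^{-4}$ momentum tail at one instant bounds the subsequent loss by Zakharov's value times $(1+\tau/\ell^2)^{3/4}$, or times $(1+\tau/\ell^2)^{1/2}$ in spherical symmetry. Full-strength implosions must therefore be intermittent.
* An axially symmetric condensate with Gaussian tails that starts at rest keeps a remnant bounded below independently of $K$. This holds for every strength of attraction.

These results have definite limits. Theorem 2 is an upper bound. Its application to a given quench requires (7) or (11), and the rate (11) does not hold for every solution; collapsing rings [13] violate it. Theorem 3 needs no such assumption, but its bound counts only atoms in the far tail and is much smaller than the observed remnant. It does not cover later times in a trap, or states without axial symmetry. We have also not derived the burst-energy coefficient fitted in Ref. [2].
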